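# Euler spaces with isolated singularities are real algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sullivan proved that every link in a real algebraic set has even Euler characteristic. Akbulut and King proved that a manifold with isolated conical singularities is homeomorphic to a real algebraic set whenever its links bound. From dimension five on there is a gap between the two conditions. We close it by proving that, for isolated singularities, Sullivan's condition is sufficient in every dimension. The algebraic models are singular along a curve, which cannot be avoided in general, and their topological type is identified by means of explicit conical charts.

**Contents**

1. Introduction
2. Background on singular spaces
3. Euler spaces with isolated singularities are real algebraic

## 1. Introduction

The problem of deciding which spaces are homeomorphic to real algebraic sets goes back to Nash and Tognoli, who showed that all closed smooth manifolds are (see [BCR, Chapter 14]). For singular spaces the first obstruction was found by Sullivan [Su]: the link of every point must have even Euler characteristic. Spaces with this property are called *Euler spaces*. The condition is sufficient in dimension at most two [BD, AK5]. In dimension three Akbulut and King found four further local obstructions and proved that there are no others [AK5]. In dimension four McCrory and Parusiński found $2^{43}-43$ independent local obstructions [MP1]. In arbitrary dimension there is a sufficient condition, which requires the strata to have trivial conical neighbourhoods whose links bound [AK3]. Surveys can be found in [Ak] and [MP2].

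The simplest singular spaces are compact manifolds with cones attached along the boundary. Akbulut and King proved that such a space is homeomorphic to an algebraic set *with isolated singularities* exactly when all its links bound [AK1]. This does not determine when it is homeomorphic to an algebraic set, since an algebraic model may be singular at points where the space is a manifold.

We therefore have a necessary condition, that the links have even Euler characteristic, and a sufficient one, that they bound. For spaces of pure dimension at most four the two agree. In every higher dimension they differ. To my knowledge the intermediate cases have remained undecided, even for the suspension of $\mathbb{RP}^4\sqcup(\mathbb{RP}^2\times\mathbb{RP}^2)$ or of the Wu manifold $SU(3)/SO(3)$. This paper decides all of them.

**Theorem 1.1.** *Let $X$ be a compact Whitney stratified set, or abstract stratified set, in which every stratum is open or a point. Then $X$ is homeomorphic to a real algebraic set if and only if the link of every point stratum has even Euler characteristic. In that case the algebraic set can be chosen nonsingular outside an algebraic subset of dimension at most one.*

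There is no restriction on the dimension, and the open strata may have different dimensions. Thus no Stiefel–Whitney number of a link other than the Euler characteristic is an obstruction. We make no claim about spaces with singular strata of positive dimension.

Here is the plan of the proof. Nocera and Volpe [NV], following Thom and Mather, obtain a conical chart along a stratum from a projection and a distance function. They compare different charts by rescaling with a positive function. Similar charts appear here when we recognize an algebraic set whose stratification is deeper than that of $X$.

We join the cone points of $X$ by arcs and regard these as new strata with spherical links. Along each arc we replace the normal disc by a punctured closed manifold $P$. This adds a summand $P$ to the links at both ends, and so all links can be made to bound. We then resolve the cone points and make the resulting manifold algebraic. Finally we undo the insertion of $P$ by collapsing a spine of $P$ over each point of the arc, along a regular map to a curve. After rescaling by a positive polynomial, that map is the projection of a Thom–Mather chart with spherical link. Hence the quotient is $X$ again.

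The difficulty is that the family of spines must close up at the ends of the arc. We show that it closes up completely if $\chi(P)$ is odd. If $\chi(P)$ is even, it closes up except for one standard piece, which we send back along a parallel arc. Sullivan's condition is exactly what makes the odd arcs fit together into circles.

The method of collapsing a spine made of transverse hypersurfaces is due to Akbulut and King [AK1, AK3, AK4], as is the use of arrangements of spheres to find such spines. Our point blow-ups play the role of their 1-handles. Collapses along fold maps onto curves appear in the low-dimensional theory [BD, AK5]. The new step is to use such collapses to change the bordism class of a link.

## 2. Background on singular spaces

Manifolds are smooth and need not be orientable. Bordism is unoriented. A closed manifold that bounds has even Euler characteristic, and a connected sum is bordant to the disjoint union of its summands.

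### 2.1. Conical charts (Thom, Mather, Nocera–Volpe)

Each stratum of an abstract stratified set comes with a projection $\pi$ and a distance function $\rho$. Whitney stratified sets carry such data [Ma]. Thom's first isotopy lemma trivializes $(\pi,\rho)$ and produces the *Thom–Mather charts* $\mathbb R^i\times C(Z)$ of [NV, §3.1], where $C(Z)$ is the open cone on the link. For the spaces of Theorem 1.1 these charts give the following description, with $\overline C$ denoting the closed cone.

**Definition 2.1.** A *space with isolated singularities* is a space
$$X=W\cup\bigsqcup_z \overline C(L(z)).$$
Here $W$ is a compact manifold whose components may have different dimensions, $z$ runs over a finite set of *cone points*, and $\partial W=\bigsqcup_z L(z)$. It is an *Euler space* if every $\chi(L(z))$ is even.

The next lemma builds a Thom–Mather chart along a collapsed family of spines.

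**Lemma 2.2.** *Let $N$ be a compact manifold, and let $S$ be a compact subpolyhedron of its interior with $N\setminus S\cong\partial N\times[0,1)$. Let $\pi:S\times(0,1)\to(0,1)$ be continuous, and an increasing bijection on each line $\{x\}\times(0,1)$. Collapse each fibre of $\pi$ in $N\times(0,1)$ to a point. The result is homeomorphic to $\overline C(\partial N)\times(0,1)$, by a map that is the identity on $\partial N\times(0,1)$ and preserves the two ends.*

*Proof.* Choose a retraction $r$ of a neighbourhood $U\subset\operatorname{int}N$ onto $S$, and a continuous function $\lambda:N\to[0,1]$ supported in $U$ and equal to $1$ on $S$. The map
$$(x,s)\longmapsto\bigl(x,\ \lambda(x)\,\pi(r(x),s)+(1-\lambda(x))\,s\bigr)$$
is a homeomorphism of $N\times(0,1)$ that turns $\pi$ into the second projection. The quotient is then $(N/S)\times(0,1)$. The collar coordinate on $N\setminus S$ serves as distance function and identifies $N/S$ with $\overline C(\partial N)$. ∎

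### 2.2. Real algebraic sets (Sullivan, Akbulut–King)

We follow the terminology of [BCR], except that a disjoint union of nonsingular sets of different dimensions is also called nonsingular. We use three published results, together with the $C^1$ Weierstrass approximation theorem.

**Theorem 2.3** ([Su]). *The link of a point in a real algebraic set has even Euler characteristic.*

**Theorem 2.4** (relative Nash–Tognoli theorem, [AK1, Theorem 2.10]; see also [AK2]). *Let $Y$ be a closed manifold with a finite family of closed submanifolds in general position. There is a diffeomorphism from $Y$ onto a nonsingular real algebraic set that takes each member of the family to a nonsingular algebraic subset.*

**Theorem 2.5** (algebraic blowing down, [AK5, Proposition 2.6.1]). *Let $Y$ and $B$ be real algebraic sets with $Y$ compact. Let $E\subset Y$ be an algebraic subset and $p:E\to B$ a regular map. Then $Y\cup_pB$ is homeomorphic to a real algebraic set $V$ containing $B$ as an algebraic subset. The map $Y\to V$ is regular and restricts to a biregular isomorphism $Y\setminus E\to V\setminus B$.*

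**Example 2.6.** Let $E$ be the unit sphere in $\mathbb R^m\times\mathbb R$, and let $p:E\to\mathbb R$ be the last coordinate. The fibres over $(-1,1)$ are spheres, and they close up at the two ends. Collapsing them leaves the rest of the line attached, like the handle of a Whitney umbrella. In our construction the unused part of the target curve must always be accounted for inside $X$.

Since $\chi(X,X\setminus z)=1-\chi(L(z))$ is a topological invariant, Theorem 2.3 gives the necessity in Theorem 1.1. It remains to prove sufficiency, which is Theorem 3.8.

## 3. Euler spaces with isolated singularities are real algebraic

We first construct spines compatible with given hypersurfaces. We then use them to resolve $X$ by a closed manifold. Algebraic geometry enters mainly in the last subsection.

### 3.1. Marked manifolds have spines

**Definition 3.1.** A *marking* of a compact manifold $M$ is a finite family $D=(D_j)$ of compact embedded hypersurfaces with $\partial D_j=D_j\cap\partial M$, in general position with one another and with $\partial M$. The hypersurfaces may be disconnected or one-sided. We write
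$$|D|=\bigcup_jD_j,\qquad D_I=\bigcap_{j\in I}D_j,\qquad D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j,$$
with $D_\emptyset=M$.

A *marked ball* is the unit ball of $\mathbb R^n$ marked by some coordinate hyperplanes. Their intersection is its *axis*; if there are none, the axis is the whole ball. A *marked collar* is the product of a closed marked manifold with $[0,1]$.

Suppose that $A\cup D$ is a marking and that $|A|$ lies in the interior. We write $M|A$ for the manifold with corners obtained by cutting $M$ along $A$, marked by $D$. Corners are always rounded along a vector field tangent to $D$ and transverse to the faces. We call $A$ a *spine* of $(M,D)$ if $M|A$ is a marked collar of $\partial M$.

Blow-ups are real projective blow-ups, and markings are replaced by their strict transforms. **Exceptional divisors are never added to a marking.**

**Lemma 3.2.** *Let $x$ be an interior point lying on exactly one member of $A$. Blowing up $x$ changes $M|A$ by a marked boundary connected sum at the two points over $x$. Suppose that these points lie in different components, and that one of them lies on the axis of a component that is a marked ball. Then the effect, up to marked diffeomorphism, is to delete that ball.*

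*Proof.* Choose coordinates in which the member of $A$ is $\{y_1=0\}$ and the members of $D$ through $x$ are $\{y_j=0\}$, for $j\in I\subset\{2,\dots,n\}$. The strict transforms meet the exceptional $\mathbb{RP}^{n-1}$ transversally in coordinate hyperplanes, so they form a marking.

The part of $\mathbb{RP}^{n-1}$ off the strict transform of $A$ is an affine space with coordinates $y_j/y_1$. In the cut manifold its closure is a marked $(n-1)$-disc. Cutting along this disc gives $M|A$ with small half-balls about the two points over $x$ removed. This proves the first assertion.

For the second, a marked ball with such a half-ball about a point of its axis removed is the product of the marked disc with an interval. ∎

Every marked manifold has a smooth triangulation in which the members of the marking are subcomplexes. This follows from Whitehead's construction [Mu, §10], carried out in charts in which they are coordinate hyperplanes. After barycentric subdivision the boundary is a full subcomplex.

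**Lemma 3.3.** *Let $(H,D)$ be a marked $n$-manifold with $n\ge2$ and $\partial H\ne\emptyset$, and let $K$ be such a triangulation. Extend $D$ as a product to $H^+=H\cup(\partial H\times[0,2])$. There are smooth functions $f_v$ on $H^+$, indexed by the vertices of $K$ and negative on $\partial H^+$, whose zero sets $\Sigma_v$ form a marking together with $D$ and have the following properties.*

1. *The components of $H^+|\Sigma$, called chambers, are the sets*
$$Q_\sigma=\{f_v\ge0\text{ for }v\in\sigma,\ f_v\le0\text{ for }v\notin\sigma\},$$
*where $\sigma$ is a simplex of $K$ or is empty.*
2. *The chamber $Q_\emptyset$ is a marked collar of $\partial H^+$ disjoint from $H$. The other chambers are marked balls. Each set $\{f_v\ge0\}$ is a ball.*
3. *Let $v\in\sigma$, and suppose that $\dim\sigma\ge1$ or $v\in\partial H$. Then $Q_\sigma$ and $Q_{\sigma\setminus v}$ meet along a nonempty open subset of $\Sigma_v$.*

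*Proof.* Let $x_v$ be the barycentric coordinates on $H$, and put $x_v(y,s)=x_v(y)-s$ on the collar. These functions are affine on each *cell*, by which we mean a simplex of $K$ or a prism over a simplex of $\partial H$. Put $c=1/(n+2)$. The function $f_v$ will be a smoothing of $x_v-c$.

Fix a nonempty simplex $\sigma$ with $k$ vertices and barycentre $b$. Define
$$\ell_v=\frac{1/k-x_v}{1/k-c}\quad(v\in\sigma),\qquad \ell_v=\frac{x_v}{c}\quad(v\notin\sigma),\qquad r=\max_v\ell_v.$$
All the $\ell_v$ vanish at $b$, and $r>0$ elsewhere. For small $\eta>0$, the $x_v$ with $v\in\sigma$ are positive on the compact set $\{r\le1+\eta\}$. Hence every point of that set lies in an open cell whose closure contains $b$.

We construct a smooth vector field $\xi$ near this set, tangent to $D$, with the following property.

> $(*)$ If $y\neq b$ and $\ell_v(y)=r(y)$, then $d\ell_v(\xi_y)>0$, where the differential is computed on any top-dimensional cell containing $y$.

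At $y\ne b$, take the radial vector from $b$ in the open cell containing $y$. The derivative of $\ell_v$ along it is $\ell_v(y)$, on every cell containing $y$. The vector is tangent to the members of $D$ through $y$, because they are subcomplexes. Any smooth extension tangent to $D$ satisfies $(*)$ near $y$, by continuity.

Near $b$, take the Euler field of a smooth chart centred at $b$ in which $D$ consists of coordinate hyperplanes. On each cell we have $d\ell_v(\xi_y)=\ell_v(y)+O(|y|^2)$, while $r(y)\ge\text{const}\cdot|y|$. So $(*)$ holds near $b$ too.

Condition $(*)$ is convex, so a partition of unity gives $\xi$, still equal to the Euler field near $b$. The function $r$ strictly increases along nonconstant flow lines. Thus all of them come from $b$ and eventually leave $\{r\le1+\eta\}$.

Now smooth $x_v-c$ by convolution in charts and a partition of unity. Subtract small generic constants to obtain general position, and call the results $f_v$. A sufficiently fine smoothing is uniformly close to the original function. It also preserves the sign of a derivative along a fixed vector field on a compact set, provided that derivative is bounded away from zero almost everywhere nearby.

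It follows that $Q_\sigma$ lies between $\{r\le1-\eta\}$ and $\{r\le1+\eta\}$. By $(*)$, the field $\xi$ points strictly outwards along all its faces. Each flow line from $b$ therefore leaves $Q_\sigma$ exactly once, and the flow identifies $Q_\sigma$ with a marked ball in the chart at $b$. The same argument with $\sigma=\{v\}$ and $r=\ell_v$ shows that $\{f_v\ge0\}$ is a ball.

On $H$ we have $\max_v x_v\ge1/(n+1)>c$. So $Q_\emptyset$ lies in the open collar, where $\partial_sf_v<0$ for all $v$, and it is a marked collar of $\partial H^+$. This proves (2). At any point, the vertices with $f_v\ge0$ have $x_v>0$ and so span a simplex. This proves (1).

For (3), use the segment between the barycentres of $\sigma$ and $\sigma\setminus v$, or the segment $\{v\}\times[0,2]$ if $\sigma=\{v\}$. Along it $f_v$ changes sign and no other $f_w$ vanishes. ∎

**Proposition 3.4.** *Let $(H,D)$ be a marked manifold of dimension $n\ge2$. Let $G$ be a closed two-sided hypersurface in its interior, possibly empty, such that $D\cup\{G\}$ is a marking. Assume that*

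- *$G$ is disjoint from $D_j\cap D_k$ for $j\ne k$;*
- *every component of $H\setminus G$ meets $\partial H$, and so does every component of $D_j\setminus G$ whose closure meets $G$.*

*Then, after blowing up interior submanifolds disjoint from $G$ and discarding closed components of members of $D$, the marked manifold has a spine that includes the components of $G$ among its members.*

*Proof.* We first arrange that every component of every $D_I\setminus G$ meets $\partial H$. Suppose that some $D_I$ with $|I|\ge2$ has a closed component $T$, and choose $I$ maximal with this property. Then $T$ is disjoint from $G$ and from all $D_j$ with $j\notin I$. Blowing up $T$ removes it from $D_I$ and creates no new components of any $D_J$. After finitely many steps no such $T$ remains. Then discard the closed components of the $D_j$, which by hypothesis are disjoint from $G$.

Next we arrange that

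> $(**)$ every component of every $D_I^\circ\setminus G$ meets $\partial H$.

For each nonempty $J$, blow up one interior point in each component of $D_J^\circ\setminus G$. For $j\in J$, the exceptional divisor joins the two sides of that component inside the new $D^\circ_{J\setminus j}$. A generic path to $\partial H$ in $D_I\setminus G$ leaves $D_I^\circ$ only by crossing finitely many sets $D^\circ_{I\cup j}$. Each crossing can be rerouted alongside the component crossed and through its exceptional divisor. This gives $(**)$. In particular, every nonempty $D_I^\circ$ has positive dimension.

Apply Lemma 3.3 to the marking $D\cup\{G\}$, and cut along $G$ as well as along the $\Sigma_v$. This cuts some chambers in half along a coordinate hyperplane. With respect to $D$, the pieces are one marked collar and finitely many marked balls, all of which we again call chambers.

We absorb the balls into the collar one at a time. Among the balls not yet absorbed, choose one whose axis has least dimension. Let $T$ be the component of $D_I^\circ\setminus G$ containing the interior of that axis. By $(**)$ there is a generic path in $T$ from the axis to $\partial H^+$. Let $x$ be the last point at which this path leaves an unabsorbed ball $Q$.

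Since $Q$ meets $T$, its axis has dimension at most $\dim T$. By minimality the two dimensions are equal, so $x$ lies on the axis of $Q$. Moreover, $x$ lies on exactly one $\Sigma_v$, and the chamber on the other side already belongs to the collar. By Lemma 3.2, blowing up $x$ absorbs $Q$.

When no balls remain, $G$ and the strict transforms of the $\Sigma_v$ form a spine. Finally, identify $H^+$ with $H$ using a marked collar. ∎

### 3.2. Euler spaces with isolated singularities have resolutions

Let $P$ be a closed connected manifold of dimension $m\ge2$, and let $N$ be $P$ minus an open disc. Apply Lemma 3.3 to $N$ with the empty marking and a barycentrically subdivided triangulation $K$, and identify $N^+$ with $N$. We obtain connected hypersurfaces $\Sigma_v$, each bounding a ball. Fix a boundary vertex $v_0$.

**Lemma 3.5.** *There is a finite set of points of $N$, each on exactly one $\Sigma_v$, whose blow-up $N'$ has the strict transforms $S=(S_v)$ of the $\Sigma_v$ as a spine. If $k_v$ is the number of points on $\Sigma_v$, they can be chosen so that*
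$$k_v\equiv0\quad(v\ne v_0),\qquad k_{v_0}\equiv\chi(P)+1\pmod2.$$

*Proof.* By Lemma 3.2, it is enough to join the chambers in a tree, choosing one point on a common face for each edge of that tree.

Because $K$ is a barycentric subdivision, its 1-skeleton has a spanning tree $\mathcal T$ with no edge in $\partial N$. Using Lemma 3.3(3), make the following joins.

- Join $Q_{v_0}$ to $Q_\emptyset$.
- For each edge $\epsilon=\{v,w\}$ of $\mathcal T$, join $Q_\epsilon$ to both $Q_v$ and $Q_w$.
- For every other simplex $\sigma$ of positive dimension, choose a vertex $u(\sigma)\in\sigma$ and join $Q_\sigma$ to $Q_{\sigma\setminus u(\sigma)}$ across $\Sigma_{u(\sigma)}$.

Every choice of $u$ gives a tree on the chambers. The total number of points is the number of simplices of $K$, so
$$\sum_vk_v\equiv\chi(N)\equiv\chi(P)+1\pmod 2.$$

Each edge of $\mathcal T$ lies in at least two triangles, and each triangle contains at most two edges of $\mathcal T$. By Hall's theorem there are distinct triangles $\tau_\epsilon\supset\epsilon$, for $\epsilon\in\mathcal T$. Choose $u(\tau_\epsilon)$ in $\epsilon$. Switching it to the other endpoint changes the parity of $k_v$ at exactly the two endpoints of $\epsilon$. Working from the leaves of $\mathcal T$ towards $v_0$, we make $k_v$ even for all $v\ne v_0$. The parity of $k_{v_0}$ follows from the total. ∎

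If $\chi(P)$ is even, single out one chosen point $x_0$ on $\Sigma_{v_0}$. Let $R$ be the blow-up at $x_0$ of a ball slightly larger than $\{f_{v_0}\ge0\}$, marked only by the strict transform $T$ of $\Sigma_{v_0}$. By Lemma 3.2, $T$ is a spine of $R$.

**Lemma 3.6.** *There is a marked bordism $\Omega$, an unmarked product along $\partial N$, from $(N',S)$ to*

- *the unmarked manifold $N$, if $\chi(P)$ is odd;*
- *the manifold $N$ with a ball replaced by $(R,T)$, if $\chi(P)$ is even.*

*In the second case $S_{v_0}$ and $T$ lie in one connected hypersurface of the marking.*

*Proof.* In $N\times[0,1]$ take the hypersurfaces $\{f_v(x)=\gamma(s)\}$, where $\gamma=0$ for $s\le1/3$ and $\gamma>\max_v\max f_v$ for $s\ge2/3$. If $\chi(P)$ is even, use $\Sigma_{v_0}\times[0,1]$ instead for $v=v_0$, and take the arc $\{x_0\}\times[0,1]$ in it. Perturb the other hypersurfaces in the region $s>1/3$ to put them in general position with all these data.

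By Lemma 3.5, each $\Sigma_v$ contains an even number of chosen points other than $x_0$. Join them in pairs by arcs in $\Sigma_v\times[0,1/3]$, with ends at $s=0$. We can take all the arcs disjoint; when $m=2$, pair consecutive points on the circle, cut at $x_0$ if that point is present. We can also make each arc cross the other hypersurfaces transversally and one at a time.

Blow up the arcs. Locally an arc is the $y_1$-axis, the hypersurface containing it is $\{y_2=0\}$, and the only other possible hypersurface is $\{y_1=0\}$. So the strict transforms form a marking. Its two ends are as stated. ∎

**Construction 3.7.** Let $X$ be an Euler space with isolated singularities. Write $L_i$ for the components of $\partial W$, and $z(i)$ for the cone point of $L_i$. We may add cone points by removing small balls from $W$, since spheres have even Euler characteristic.

*(a) The arcs.* Consider a component of $W$ of dimension $m+1\ge3$, with boundary components $L_1,\dots,L_r$. By adding cone points, arrange that consecutive components have different cone points. For $k<r$, choose disjoint arcs $e_k$ from $L_k$ to $L_{k+1}$, and put
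$$P_{e_k}=L_1\#\cdots\#L_k.$$
In components of dimension two choose no arcs. Since the total boundary of each component bounds, for every $L_i$ of positive dimension
$$L_i\sqcup\bigsqcup_{e\text{ ending on }L_i}P_e\quad\text{bounds.}\tag{3.1}$$
Call $e$ *even* or *odd* according to the parity of $\chi(P_e)$. Give each even arc a parallel *partner* $e'$, disjoint from all other arcs. Also arrange that every component of $W$ that is an interval joins two different cone points.

*(b) The curve.* Prolong the arcs, the partners and the interval components to the cone points. Together with all the cone points they form a graph $B\subset X$.

Each even edge forms a circle with its partner. The odd edges and the intervals form a graph without loops. By (3.1), the degree of $z$ in this graph is congruent to $\chi(L(z))$ modulo $2$, and is therefore even. So this graph is a union of edge-disjoint circles. This is the only use of Sullivan's condition.

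Identify each of these circles with $\mathbb{RP}^1$ and glue them at the cone points using Theorem 2.5. Then $B$ is a real algebraic set. For each arc $e$ from $L_i$ to $L_j$, a projective change of coordinate gives a regular map
$$\iota_e:\mathbb{RP}^1\to B$$
that parametrizes the edge $e$ by $[0,\infty]$, with $\iota_e(0)=z(i)$ and $\iota_e(\infty)=z(j)$. If $e$ is even, the negative half parametrizes $e'$.

*(c) The slabs.* Let $W_0$ be $W$ without its interval components. Apply Lemmas 3.5 and 3.6 to each $P_e$, and add the subscript $e$ to the resulting objects. Replace a tubular neighbourhood $D^m\times[0,1]$ of $e$ by the marked *slab* $(N'_e,S_e)\times[0,1]$. If $e$ is even, also replace a tubular neighbourhood of $e'$ by the slab $(R_e,T_e)\times[0,1]$. Call the resulting marked manifold $\widetilde W$, and its boundary components $\Lambda_i$.

*(d) The fillings.* We construct a marked manifold $H_i$ with boundary $\Lambda_i$. Start with $\Lambda_i\times[0,1]$, and replace each $N'_e\times[0,1]$ by $\Omega_e$. The only markings left on the far boundary are two copies of $(R_e,T_e)$ for each even arc $e$ ending on $L_i$. One comes from $\Omega_e$ and the other from the partner.

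Let $\widehat R_e$ be the closed manifold obtained by capping off $R_e$ with a ball. Attach $(\widehat R_e,T_e)\times[-1,1]$ by gluing $R_e\times\{\pm1\}$ to these two copies, and put
$$G_{e,i}=\widehat R_e\times\{0\}.$$
The far boundary is now unmarked, and is a connected sum of $L_i$ and the $P_e$. By (3.1) we can fill it with a compact manifold having no closed components. This defines $H_i$.

The union of the $G_{e,i}$ satisfies the hypotheses of Proposition 3.4. Indeed, $G_{e,i}$ meets only one marked hypersurface, and on both sides that hypersurface runs to $\Lambda_i$. Modify $H_i$ as in that proposition, and let $A_i$ be the resulting spine.

*(e) The resolution.* Put
$$Y=\widetilde W\cup\bigsqcup_iH_i,\qquad A=\bigcup_iA_i.$$
The marked hypersurfaces of the slabs and fillings join up to closed hypersurfaces of $Y$. Let $D_e$ be the union of those coming from $e$ and its partner. The construction has the following properties.

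- The manifold $Y$ is closed, and all these hypersurfaces, together with the members of $A$, are in general position.
- The sets $D_e$ are pairwise disjoint, and so are the sets $|A_i|$. If $e$ runs from $L_i$ to $L_j$, then $D_e$ meets no $|A_k|$ with $k\ne i,j$.
- The cut manifold $Y|A$ is diffeomorphic to $\widetilde W$ as a marked manifold.
- If $e$ is even, then $D_e\setminus(G_{e,i}\cup G_{e,j})$ is a disjoint union of two relatively open sets $D_e^+$ and $D_e^-$, lying on opposite sides of each of the two hypersurfaces. The first contains the marking in the slab of $e$, and the second the marking in the slab of $e'$.

The last property holds by construction before Proposition 3.4 is applied. It persists because the modifications there are disjoint from the $G_{e,i}$.

### 3.3. Euler spaces with isolated singularities are real algebraic

**Theorem 3.8** (Main Theorem). *Every Euler space $X$ with isolated singularities is homeomorphic to a real algebraic set that is nonsingular outside an algebraic subset of dimension at most one.*

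*Proof.* Use Construction 3.7. By Theorem 2.4, applied in each dimension, we may assume that $Y$ is a nonsingular algebraic set and that all our hypersurfaces are nonsingular algebraic subsets.

For each member of $A_i$, take the sum of the squares of generators of its ideal. Let $F_i$ be the product of these polynomials. Then $F_i\ge0$, its zero set is $|A_i|$, and locally it is a unit times the product of the squares of the equations of the members of $A_i$.

Identify $Y\setminus|A|$ with the interior of $\widetilde W$. Recall that corners are rounded along a transverse vector field. We may therefore choose the identification so that, in each slab, the lines $\{x\}\times(0,1)$ are flow lines of a vector field $\xi$ that is smooth up to the boundary of $Y|A$ and transverse to its faces.

Fix an arc $e$ from $L_i$ to $L_j$. We define a polynomial $q$ as follows.

**Case (1): $e$ is odd.** Put $q=1$.

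**Case (2): $e$ is even.** Put $G=G_{e,i}\cup G_{e,j}$. By the last property in Construction 3.7(e), there is a smooth function on $Y$ that vanishes on $G$, has nonzero differential along $G\cap D_e$, and has sign $\pm$ on $D_e^\pm$. Since $G$ is nonsingular, this function is a combination of generators of the ideal of $G$ with smooth coefficients. Approximating the coefficients in $C^1$ by polynomials gives a polynomial $q$ with the same three properties.

**Claim.** *There is a polynomial $u>0$ on $Y$ such that, for*
$$p_e=u\,q\,F_i/F_j,$$
*the function $|p_e|$ increases strictly from $0$ to $\infty$ along each line of $D_e$ in the slabs of $e$ and of its partner, if it has one.*

*Proof of Claim.* Put $h=\log|qF_i/F_j|$. Near a boundary point of $Y|A$ lying over $D_e$, let $y_1,\dots,y_k\ge0$ define the faces through that point. Then
$$h=\sum_la_l\log y_l+\text{a smooth function}.$$
Over $A_i$ each $a_l$ is $2$ or $3$, and $\xi y_l>0$. Over $A_j$ each $a_l$ is $-2$ or $-1$, and $\xi y_l<0$. So along the lines in question, $h$ tends to $-\infty$ at the first end and to $+\infty$ at the second. At both ends $\xi h$ tends to $+\infty$, uniformly by compactness.

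Choose $[a,b]\subset(0,1)$ such that $\xi h\ge1$ on these lines outside $[a,b]$. Let $\beta$ be a smooth function on $Y$ equal to $0$ near $|A_i|$ and to $1$ near $|A_j|$. Require that on these lines it is a nondecreasing function of the slab coordinate, with positive derivative on $[a,b]$. For large $\kappa$ we have $\xi(h+\kappa\beta)\ge1$ along all the lines.

The vectors $\xi$ are bounded in $TY$, because $Y|A$ is compact. Any polynomial $u$ sufficiently $C^1$-close to $\exp(\kappa\beta)$ is therefore positive and satisfies $\xi(h+\log u)>0$. This proves the Claim.

We next check that $p_e$ is a regular map to $\mathbb{RP}^1$ near each point of $D_e$. Off $|A_j|$ its denominator does not vanish, and it is zero on $|A_i|$. At a point of $D_e\cap|A_j|$, either $q$ is a unit, or $q$ is a unit times a local equation of $G_{e,j}$ whose square divides $F_j$. In both cases $1/p_e$ is regular on a Zariski neighbourhood of the point and vanishes there on $|A_j|$.

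Put $E=|A|\cup\bigcup_eD_e$, and define $p:E\to B$ by
$$p=z(i)\ \text{ on }|A_i|,\qquad p=\iota_e\circ p_e\ \text{ on }D_e.$$
By the preceding paragraph and the disjointness properties in Construction 3.7(e), the formula $\iota_e\circ p_e$ describes $p$ on a Zariski neighbourhood in $E$ of each point of $D_e$. Near the remaining points $p$ is constant. Thus $p$ is regular.

By Theorem 2.5, the space $V=Y\cup_pB$ is homeomorphic to a real algebraic set that is nonsingular outside $B$.

It remains to identify $V$ with $X$. Remove the cone points from $V$. What is left consists of the open edges coming from interval components of $W$, together with a quotient of the interior of $\widetilde W$. That quotient collapses the fibres of $p$ in each slab. The sign of $q$ ensures that the marking in the slab of $e$ maps onto the open edge $e$, and the marking in the slab of $e'$ onto the open edge $e'$.

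By the Claim, Lemma 2.2 applies to each slab with
$$\pi=\frac{|p_e|}{1+|p_e|}.$$
It identifies the collapsed slab with the chart
$$\overline C(S^{m-1})\times(0,1)=D^m\times(0,1),$$
by a map that is the identity on the lateral boundary and preserves the ends. This is the tube removed in Construction 3.7(c).

We obtain a homeomorphism between $V$ and $X$ away from their cone points. It takes the end at $|A_i|$ to the end at $L_i$, and in both spaces this end converges to $z(i)$. The ends of the intervals match in the same way. Since both spaces are compact Hausdorff, the homeomorphism extends over the cone points. ∎

This completes the proof of Theorem 1.1. It also settles the noncompact case.

**Corollary 3.9.** *Let $X'$ be obtained from a space with isolated singularities by deleting some cone points. Then $X'$ is homeomorphic to a real algebraic set if and only if the links of the remaining cone points have even Euler characteristic. In particular, the open cone on a closed manifold $L$ is homeomorphic to a real algebraic set if and only if $\chi(L)$ is even.*

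*Proof.* Necessity follows from Theorem 2.3. For sufficiency, identify all the deleted cone points to a single point. Its link has even Euler characteristic, because $\chi(\partial W)$ is even. Apply Theorem 3.8 and remove that point. The complement of a point in a real algebraic set is biregularly isomorphic to a real algebraic set. The open cone on $L$ is the case $W=L\times[0,1]$ with one of the two cone points deleted. ∎

We finish by recording that the singular curve cannot be dispensed with.

**Proposition 3.10.** *Suppose that $X$ has pure dimension and that some link $L(z)$ does not bound. Then every real algebraic set homeomorphic to $X$ has a singular locus of positive dimension.*

*Proof.* Suppose that the singular locus is finite. By [AK1], the point corresponding to $z$ has a neighbourhood that is a cone on a closed manifold that bounds. The bases of two conical neighbourhoods of one point are homotopy equivalent. Stiefel–Whitney numbers are homotopy invariants and determine the bordism class [Th]. Hence $L(z)$ bounds, a contradiction. ∎

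For example, the suspension of $SU(3)/SO(3)$ is homeomorphic to a real algebraic set, and the least possible dimension of the singular locus of such a set is one.
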